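\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{ques}[thm]{Question}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{subex}[equation]{Example}
\numberwithin{equation}{thm}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\ddiv}{\operatorname{div}}

\begin{document}

\title[Weakly exceptional singularities]{Minimal log discrepancies of weakly exceptional singularities}
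\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Shokurov conjectured that minimal log discrepancies satisfy the ascending chain condition (ACC), once the dimension is fixed and the coefficients are taken from a set that satisfies the descending chain condition (DCC) \cite{Sho88}. Lower semicontinuity is now known \cite{Landi}, so by \cite{Sho04} this conjecture alone would imply the termination of flips. Its companion, the index conjecture, predicts that the dimension, the coefficients and the minimal log discrepancy bound the Cartier index of $K_X+\Delta$. The latter fails for log canonical singularities \cite{NS}, but is open for klt ones.

The ACC conjecture is known for surfaces \cite{Ale}, for toric pairs \cite{Bor, Amb} and for terminal threefolds \cite{HLL}. In arbitrary dimension, Han, Liu and Shokurov proved it for \emph{exceptional} singularities and, more generally, for those with a $\delta$-plt blow-up, where $\delta>0$ is fixed \cite{HLS}; see also \cite{Mor18}. It holds near $0$ for singularities of regularity one \cite{Mor21}. The index is bounded if the local volume is bounded from below \cite{XZ21}.

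We prove both conjectures for \emph{weakly exceptional} singularities, that is, for klt singularities with only one Koll\'ar component; see Definition~\ref{we.defn}. Even when the minimal log discrepancy is fixed, these need not have a $\delta$-plt blow-up for a uniform $\delta$, and their local volumes can be arbitrarily small; see (\ref{collapse.ex}).

\begin{thm}\label{acc.thm}
Fix $n$ and a DCC set $I\subset[0,1]$. The numbers $\mld(x,X,\Delta)$, where $x\in(X,\Delta)$ is a weakly exceptional singularity of dimension $n$ with coefficients in $I$, satisfy the ascending chain condition.
\end{thm}

A singularity is weakly exceptional iff it has a Koll\'ar component whose $\alpha$-invariant is at least $1$. For the index, any lower bound greater than $\frac12$ is enough.

\begin{thm}\label{index.thm}
Fix positive integers $n,p$ and real numbers $\epsilon>0$, $\alpha>\frac12$. There is a positive integer $N=N(n,p,\epsilon,\alpha)$ with the following property.

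Let $x\in (X,\Delta)$ be an $\epsilon$-lc singularity of dimension $n$ such that $p\Delta$ is a $\ZZ$-divisor. Assume that $\alpha(S,\Delta_S)\geq\alpha$ for some Koll\'ar component $S$. Then $N(K_X+\Delta)$ is Cartier at $x$.
\end{thm}

The constant $\frac12$ is sharp, already for surfaces; see (\ref{half.ex}).

\begin{cor}\label{index.cor}
Fix $n,p$ and $\alpha>\frac12$, and consider one of the following classes of $n$-dimensional klt singularities $x\in(X,\Delta)$.
\begin{enumerate}
\item The weakly exceptional ones, where $p\Delta$ is a $\ZZ$-divisor.
\item The isolated ones, where $\Delta=0$ and some Koll\'ar component has $\alpha$-invariant at least $\alpha$.
\end{enumerate}
Then a positive lower bound for $\mld(x,X,\Delta)$ gives an upper bound for the Cartier index of $K_X+\Delta$ at $x$. In particular, the minimal log discrepancies have no accumulation point other than $0$.
\end{cor}

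These results do not settle either conjecture for arbitrary klt singularities. The limits of the method are discussed at the end.

\medskip

We work over $\CC$. Boundaries have real coefficients, and unexplained terms are as in \cite{KM, Kol13}.

\begin{defn}[Log discrepancies]\label{mld.defn}
For a divisor $E$ over $X$ we set $A_{X,\Delta}(E):=1+a(E,X,\Delta)$, or just $A(E)$ if the pair is clear. The pair is \emph{$\epsilon$-lc} if $A(E)\geq\epsilon$ for every $E$, including the divisors on $X$. If the pair is lc and $A(E)=0$, then $E$ is an \emph{lc place} and its center is an \emph{lc center}.

A \emph{klt singularity} $x\in(X,\Delta)$ is a klt pair of dimension $n\geq2$ with a closed point $x$. We take $X$ to be affine and shrink it around $x$ whenever needed. The \emph{minimal log discrepancy} $\mld(x,X,\Delta)$ is the minimum of $A(E)$ over the divisors with center $x$. It is at most $n$ by \cite[Cor.~1.4]{Landi}.
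\end{defn}

\begin{defn}[Weakly exceptional singularities]\label{we.defn}
Let $x\in(X,\Delta)$ be a klt singularity. Let $\pi:X_S\to X$ be a projective morphism from a normal variety that is an isomorphism over $X\setminus\{x\}$, and assume that $S:=\pi^{-1}(x)$ is a prime divisor. Then $S$ is a \emph{Koll\'ar component} if $-S$ is $\QQ$-Cartier and $\pi$-ample, and $(X_S,S+\pi^{-1}_*\Delta)$ is plt. These exist by \cite{Xu}.

Adjunction gives a klt log Fano pair $(S,\Delta_S)$. Its \emph{$\alpha$-invariant} $\alpha(S,\Delta_S)$ is the infimum of the log canonical thresholds of the effective $\RR$-divisors $D\sim_{\RR}-(K_S+\Delta_S)$.

We call $x\in(X,\Delta)$ \emph{weakly exceptional} if $\alpha(S,\Delta_S)\geq1$ for some Koll\'ar component $S$. The equivalence with the uniqueness of $S$ goes back to \cite{Pro, Kud}; it is not used below. Exceptional singularities are weakly exceptional.

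\begin{subex}\label{collapse.ex}
Let $D=(F=0)\subset\PP^{n-1}$ be a smooth hypersurface of degree $n\geq3$. For $m\geq n^2$ prime to $n$ set
\[
X_m:=\bigl(F(z_1,\dots,z_n)=w^m\bigr)\subset\CC^{n+1}.
\]
The weights $(m,\dots,m,n)$ give the Koll\'ar component $\bigl(\PP^{n-1},(1-\frac1m)D\bigr)$. If $D'\sim_{\RR}D$ is effective and does not contain $D$, then $\bigl(\PP^{n-1},D+\frac1mD'\bigr)$ is lc by inversion of adjunction. So the $\alpha$-invariant is $1$.

The $X_m$ are canonical, but their only Koll\'ar component has a boundary coefficient $1-\frac1m$, and its normalized volume is $n^n/m^{n-1}$. Adding terms of higher weight to the equation and taking finite quotients gives further weakly exceptional singularities.
\end{subex}

\begin{subex}\label{half.ex}
The surface singularity $\CC^2/\frac1{2k+1}(1,k)$ has minimal log discrepancy $\frac{k+1}{2k+1}>\frac12$ and index $2k+1$. The blow-up of the origin of $\CC^2$ descends to a Koll\'ar component of the form $\bigl(\PP^1,(1-\frac1m)([0]+[\infty])\bigr)$, whose $\alpha$-invariant is $\frac12$. Thus Theorem~\ref{index.thm} is false for $\alpha=\frac12$.
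\end{subex}
\end{defn}

\subsection*{Thresholds and complements}{\ }

\noindent
In \cite{HLS, Mor18} the Koll\'ar components are controlled by the boundedness of Fano varieties. By (\ref{collapse.ex}), our pairs $(S,\Delta_S)$ are not uniformly klt. We use $S$ mainly to measure the size of divisors on $X$, and the uniformity comes from three other theorems.

\begin{say}[Boundedness results that we use]\label{tools.say}
Fix $n$ and a DCC set $I\subset[0,1]$. All varieties in this paragraph have dimension at most $n$.

\medskip\noindent{\it Property~\thethm.1.} \cite[Thm.~1.1]{HMX} Let $J\subset\RR_{>0}$ be a DCC set. The log canonical thresholds of effective $\RR$-Cartier divisors with coefficients in $J$, with respect to lc pairs with coefficients in $I$, satisfy the ACC.

In particular, there is a \emph{gap} $0<\eta_0=\eta_0(n,I)<1$ such that the following holds. Let $\Delta$ and $B$ have coefficients in $I$, with $B$ an $\RR$-Cartier divisor. If $(X,\Delta+(1-\eta)B)$ is lc for some $\eta<\eta_0$, then so is $(X,\Delta+B)$.

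\medskip\noindent{\it Property~\thethm.2.} \cite[Thm.~1.8]{Bir}, \cite[Thm.~1.10]{HLS} There are a positive integer $N$ and a finite set $\Gamma\subset(0,1]$ with the following property. Let $(X,\Delta)$ be lc with coefficients in $I$, and assume that $X$ carries some klt boundary. Then, near any closed point, there is a boundary
\[
\textstyle\Delta^+=\sum_j a_j\Delta_j\geq\Delta,
\]
where $a_j\in\Gamma$, $\sum a_j=1$, the pairs $(X,\Delta_j)$ are lc and $N(K_X+\Delta_j)\sim0$. If $I$ is a finite set of rational numbers, one can take $\Gamma=\{1\}$.

We call $\Delta^+$ a \emph{bounded complement}. Its log discrepancies lie in the additive monoid $\Lambda=\Lambda(n,I)$ generated by $\frac1N\Gamma$. Note that $\Lambda$ has only finitely many elements in any bounded interval.

\medskip\noindent{\it Property~\thethm.3.} \cite{OAI} For every $\epsilon>0$ there is a $0<\tau=\tau(n,\epsilon)\leq1$ such that, if $(X,\Delta)$ is $\epsilon$-lc and $x\in X$ is a closed point, then there is an effective Cartier divisor $H\ni x$ for which $(X,\Delta+\tau H)$ is lc near $x$.

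This is the Birkar--Shokurov conjecture for the identity morphism. There is no restriction on the real coefficients of $\Delta$.
\end{say}

\begin{notation}\label{deg.not}
Given a Koll\'ar component $S$ of $x\in(X,\Delta)$, the \emph{degree} of an effective $\RR$-Cartier divisor $D$ on $X$ is
\[
\deg D:=\ord_S(D)/A_{X,\Delta}(S).
\]
If $(X,\Delta+D)$ is lc at $x$, then $\deg D\leq1$. The next lemma is the standard converse.
\end{notation}

\begin{lem}\label{compare.lem}
Assume that $\alpha(S,\Delta_S)\geq\alpha$ for some $0<\alpha\leq1$. Let $D$ be an effective $\RR$-Cartier divisor, and $E$ a divisor over $X$ whose center contains $x$. Then
\[
\alpha\cdot\ord_E(D)\leq\deg D\cdot A_{X,\Delta}(E).
\]
\end{lem}

\begin{proof}
If $x\notin\supp D$ then $\ord_E(D)=0$. Otherwise we scale $D$ so that $\deg D=1$. Let $D'$ and $\Delta'$ be the birational transforms on $X_S$. Then
\[
\pi^*D=D'+A(S)S\quad\mbox{and}\quad K_{X_S}+S+\Delta'=\pi^*(K_X+\Delta)+A(S)S,
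\]
so $D'|_S\sim_{\RR}-(K_S+\Delta_S)$. For $0<t<\alpha$ the pair $(S,\Delta_S+tD'|_S)$ is klt, hence $(X_S,S+\Delta'+tD')$ is plt near $S$ by inversion of adjunction \cite[5.50]{KM}. Since
\[
\pi^*(K_X+\Delta+tD)=K_{X_S}+\Delta'+tD'+\bigl(1-(1-t)A(S)\bigr)S,
\]
the pair $(X,\Delta+tD)$ is lc near $x$. Now let $t\to\alpha$.
\end{proof}

\subsection*{Log centers through a weakly exceptional point}{\ }

\noindent
A lower bound for $\mld(x,X,\Delta)$ usually says nothing about divisors whose center is larger than $x$, whereas (\ref{tools.say}.3) needs a bound for all divisors. We show that for weakly exceptional singularities the two conditions are equivalent, up to a constant.

First we need an auxiliary statement about lc places. Bounds of this kind are conjectured in \cite{HL}; the case we use follows quickly from Paragraph~\ref{tools.say}.

\begin{lem}\label{place.lem}
Fix $n$ and a DCC set $I\subset[0,1]$. There is an $M=M(n,I)$ with the following property. Let $(Y,B)$ be an lc pair of dimension at most $n$ with coefficients in $I$, where $Y$ is quasi-projective, $\QQ$-factorial and klt. Then every lc center $Z\subsetneq Y$ is the center of an lc place $G$ such that $\ord_G(B)\leq M$.
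\end{lem}

\begin{proof}
Take a bounded complement $B^+\geq B$ near a closed point of $Z$. The divisor $B^+-B$ is effective and $\RR$-Cartier, and it has order $0$ along an lc place with center $Z$. So its support does not contain $Z$. After shrinking $Y$ around the generic point of $Z$, all log discrepancies of $(Y,B)$ are therefore in $\Lambda(n,I)$.

Let $g:Y'\to Y$ be a $\QQ$-factorial terminalization of $(Y,0)$ \cite[1.4.3]{BCHM}, and write $K_{Y'}+B'=g^*(K_Y+B)$. Then $B'\geq g^*B$, and the coefficients of $B'$ are in the finite set $[0,1]\cap(1-\Lambda)$. We may replace $(Y,B)$ by $(Y',B')$, and $Z$ by an lc center that dominates it. Thus $Y$ is terminal.

Next we cut by $\dim Z$ general very ample divisors, and let $y$ be one of the resulting points of $Z$. A log resolution of $(Y,B)$ restricts to a log resolution of the slice. Every lc place of the slice with center $y$ is monomial along a stratum of the coefficient $1$ locus, and this stratum is cut out from a stratum over $Z$. The same weights give an lc place of $(Y,B)$ with center $Z$, along which $B$ has the same order.

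So we may assume that $Y$ is terminal, $B$ is $\RR$-Cartier with coefficients in a fixed finite set, and $Z=\{y\}$ is a closed point. Repeating the first step, we get a uniform $0<\gamma\leq\frac12$ such that the nonzero log discrepancies of $(Y,B)$ near $y$ are at least $\gamma$.

Let $m$ be the infimum of $\ord_G(B)=A_{Y,0}(G)\geq1$ over the lc places with center $y$, and set $\eta:=1/m$. Every divisor $G$ with center $y$ satisfies
\begin{equation}\label{place.eq.1}
A_{Y,(1-\eta)B}(G)=A_{Y,B}(G)+\eta\cdot\ord_G(B)\geq\gamma.
\end{equation}
We need to bound $\eta$ from below.

Near $y$ write $B=\sum_jb_j\ddiv(g_j)$, where $b_j>0$ and $g_j\in\mm_y$. For a positive integer $k$ set
\[
B_k:=\sum_j\frac{(1-\eta)b_j}{s}\sum_{l=1}^s\ddiv(h_{jl}),
\]
where $s\gg1$ and the $h_{jl}$ are general elements of the ideal $(g_j)+\mm_y^k$. On a common log resolution of $Y$ and of these ideals, the crepant pull-back of $B_k$ has simple normal crossing support. Its components over $y$ have coefficient at most $1-\gamma$ by (\ref{place.eq.1}). The other exceptional components have coefficient at most $0$, since $Y$ is terminal and the ideals are trivial away from $y$. The mobile components have coefficient at most $\frac12$. Thus $(Y,B_k)$ is $\gamma$-lc.

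Set $\tau:=\tau(n,\gamma)$ as in (\ref{tools.say}.3), and fix a divisor $G$ with center $y$. For $k\gg1$ we have $\ord_G(B_k)\geq(1-\eta)\ord_G(B)$, hence
\[
\tau\cdot\ord_G(\mm_y)\leq A_{Y,B_k}(G)\leq A_{Y,(1-\eta)B}(G).
\]
Since $G$ was arbitrary, $(Y,\tau H+(1-\eta)B)$ is lc near $y$ for a general hyperplane section $H\ni y$. On the other hand, $(Y,\tau H+B)$ is not lc at $y$, because $y$ is an lc center of $(Y,B)$. The gap in (\ref{tools.say}.1) now gives a uniform lower bound for $\eta$.
\end{proof}

The next proof uses a technique of \cite{Kol14, KK}: extract a divisor $E$ of small log discrepancy, raise its coefficient to $1$ using the gap, and make $-E$ semiample by an MMP.

\begin{prop}\label{center.prop}
Fix $n$ and a DCC set $I\subset[0,1]$. There is a $\kappa=\kappa(n,I)>0$ with the following property. Let $x\in(X,\Delta)$ be a weakly exceptional singularity of dimension $n$ with coefficients in $I$. If $\mld(x,X,\Delta)\geq\epsilon$ for some $0<\epsilon\leq1$, then $(X,\Delta)$ is $\kappa\epsilon$-lc near $x$.
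\end{prop}

\begin{proof}
We may assume that $1\in I$. Set $\kappa:=\min\{\eta_0,1/M\}$, with $\eta_0$ as in (\ref{tools.say}.1) and $M$ as in Lemma~\ref{place.lem}. Let $E$ be a divisor over $X$ whose center contains $x$, and set $a:=A_{X,\Delta}(E)$. It is enough to show that $a\geq\kappa\epsilon$, so assume that $a<\eta_0$.

By \cite[1.4.3]{BCHM} there is a projective, birational $g:Y\to X$ such that $Y$ is $\QQ$-factorial, $E$ is a divisor on $Y$, and no divisor other than $E$ is $g$-exceptional. Write
\[
g^*(K_X+\Delta)=K_Y+\Delta_Y+(1-a)E,
\]
where $E\not\subset\supp\Delta_Y$. This pair is klt, and $\Delta_Y$ has coefficients in $I$.

For small $t>0$, the $(-E)$-MMP over $X$ is the MMP of the klt pair $(Y,\Delta_Y+(1-a-t)E)$. By \cite{BCHM} we can run it until $-E$ becomes semiample over $X$. It does not contract $E$, which is positive on every extremal ray involved. So we may assume that $-E$ is semiample. Since $a<\eta_0$, the pair $(Y,\Delta_Y+E)$ is lc.

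Let $S$ be a Koll\'ar component with $\alpha(S,\Delta_S)\geq1$. For sufficiently divisible $m$, a general section of $\OO_Y(-mE)$ is a regular function $f$ on $X$ such that $\ord_E(f)=m$ and $\ord_S(f)=m\cdot\ord_S(E)$. Lemma~\ref{compare.lem}, applied to $\ddiv(f)$, says that $A_{X,\Delta}(S)\leq a\cdot\ord_S(E)$. Therefore
\[
A_{Y,\Delta_Y+E}(S)=A_{X,\Delta}(S)-a\cdot\ord_S(E)\leq0.
\]
Thus the center of $S$ on $Y$ is an lc center of $(Y,\Delta_Y+E)$, and it lies over $x$. By Lemma~\ref{place.lem} there is an lc place $G$ with the same center such that $\ord_G(E)\leq M$. Hence
\[
\epsilon\leq A_{X,\Delta}(G)=a\cdot\ord_G(E)\leq aM.\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem~\ref{acc.thm}}{\ }

\begin{say}\label{acc.pf}
Assume that $x_i\in(X_i,\Delta_i)$ are weakly exceptional, of dimension $n$, with coefficients in $I$, and that the sequence $a_i:=\mld(x_i,X_i,\Delta_i)$ is strictly increasing. Let $E_i$ be a divisor that computes $a_i$. Degrees are taken with respect to a Koll\'ar component whose $\alpha$-invariant is at least $1$.

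Since $a_i\geq a_1>0$, Proposition~\ref{center.prop} shows that the $(X_i,\Delta_i)$ are $\epsilon$-lc for a fixed $\epsilon>0$. By (\ref{tools.say}.3) there are effective Cartier divisors $H_i\ni x_i$ whose log canonical thresholds $c_i$ at $x_i$ are at least $\tau(n,\epsilon)$. Lemma~\ref{compare.lem} shows that $c_i=1/\deg H_i$. By (\ref{tools.say}.1) we may pass to a subsequence for which the $c_i$ are non-increasing, with limit $c>0$.

The pairs $(X_i,\Delta_i+cH_i)$ are lc, with coefficients in the DCC set $I':=[0,1]\cap\bigl((I\cup\{0\})+c\ZZ_{\geq0}\bigr)$. Choose bounded complements
\[
\Delta_i^+=\Delta_i+cH_i+R_i,\qquad R_i\geq0.
\]
The $R_i$ are $\RR$-Cartier. Since $(X_i,\Delta_i^+)$ is lc, we have $\deg(cH_i+R_i)\leq1$, that is, $\deg R_i\leq1-c/c_i$. Using Lemma~\ref{compare.lem} once more,
\begin{equation}\label{acc.eq.1}
0\leq\ord_{E_i}(R_i)\leq\bigl(1-\tfrac{c}{c_i}\bigr)a_i\leq\bigl(1-\tfrac{c}{c_i}\bigr)n.
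\end{equation}
Now write
\begin{equation}\label{acc.eq.2}
a_i=\lambda_i+\ord_{E_i}(R_i),\quad\mbox{where}\quad
\lambda_i:=A_{X_i,\Delta_i^+}(E_i)+c\cdot\ord_{E_i}(H_i).
\end{equation}
The $\lambda_i$ are in the finite set $[0,n]\cap\bigl(\Lambda(n,I')+c\ZZ_{\geq0}\bigr)$, so we may assume that they all equal some $\lambda$. By (\ref{acc.eq.1}) and (\ref{acc.eq.2}), $a_i\geq\lambda$ for every $i$ and $a_i\to\lambda$. This is impossible for a strictly increasing sequence.\qed
\end{say}

\subsection*{Slopes}{\ }

\noindent
If $\alpha<1$, then the degree of the remainder $R_i$ in (\ref{acc.pf}) need not go to $0$. However, a multiple of $R_i$ is a $\ZZ$-divisor of bounded degree, so it can take the place of $H_i$, and we can form a complement again.

If the indices go to infinity, then every divisor that arises this way has a well defined slope. We show that the slopes are bounded, and that taking a complement reflects them about the point $1$. For $\alpha>\frac12$ this reflection is expanding, which gives the contradiction.

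\begin{notation}\label{slope.not}
Fix $n,p$ and $0<\alpha<1$. Let $x_i\in(X_i,\Delta_i)$ be a sequence of $n$-dimensional, $\epsilon$-lc singularities, where $\epsilon>0$ is fixed and the $p\Delta_i$ are $\ZZ$-divisors. Let $S_i$ be Koll\'ar components with $\alpha$-invariant at least $\alpha$; they define the degrees. Set
\[
L_i:=-p(K_{X_i}+\Delta_i),
\]
let $r_i$ be the Cartier index of $L_i$ at $x_i$, and assume that $r_i\to\infty$. We fix a nonprincipal ultrafilter on the set of indices. From now on, limits and the phrase `almost all $i$' refer to it.

A sequence $D=(D_i)$ of effective $\ZZ$-divisors $x_i\in D_i\subset X_i$, defined for almost all $i$, is \emph{admissible} if
\begin{enumerate}
\item the numbers $\deg D_i$ are bounded, and
\item $D_i\sim jL_i$ near $x_i$, for some $j\in\ZZ$ that does not depend on $i$.
\end{enumerate}
The integer $j=j(D)$ is unique since $r_i\to\infty$. Lemma~\ref{compare.lem}, applied with $E$ a component of $D_i$ through $x_i$, gives that $\deg D_i\geq\alpha$. So we can define
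\[
\deg D:=\lim\deg D_i>0\quad\mbox{and}\quad\mu(D):=\frac{p\cdot j(D)}{\deg D}.
\]
We call $\mu(D)$ the \emph{slope} of $D$.

The Cartier divisors given by (\ref{tools.say}.3) have degree at most $1/\tau$. They form an admissible sequence of slope $0$. This is the only use of the $\epsilon$-lc assumption.
\end{notation}

\begin{lem}\label{reflect.lem}
Let $D$ be an admissible sequence of slope $\mu$. Let $0<\theta<\alpha$ be such that $\theta/\deg D$ is rational and $\theta\mu\neq1$. Then there is an admissible sequence $D'$ such that
\[
\mu(D')=\lambda\cdot\frac{1-\theta\mu}{1-\theta}\quad\mbox{for some}\quad\lambda\geq1.
\]
\end{lem}

\begin{proof}
Set $c:=\theta/\deg D$. For almost all $i$ we have $c\deg D_i<\alpha$, so $(X_i,\Delta_i+cD_i)$ is lc near $x_i$ by Lemma~\ref{compare.lem}. Its coefficients are in a fixed finite set of rational numbers. By (\ref{tools.say}.2) there are lc pairs $(X_i,\Delta_i^+)$ such that $\Delta_i^+\geq\Delta_i+cD_i$ and $N(K_{X_i}+\Delta_i^+)\sim0$, where $N$ does not depend on $i$. We may assume that $N/p$ and $Nc$ are integers. Then
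\[
D_i':=N(\Delta_i^+-\Delta_i-cD_i)
\]
is an effective $\ZZ$-divisor, and $D_i'\sim j'L_i$, where $j':=N/p-Nc\cdot j(D)$. Note that $pj'=N(1-\theta\mu)\neq0$. Thus $j'L_i$ is not Cartier at $x_i$ for almost all $i$, hence $x_i\in D_i'$.

Since $(X_i,\Delta_i^+)$ is lc, $\deg D_i'\leq N(1-c\deg D_i)$. So $D'$ is admissible and $\deg D'\leq N(1-\theta)$. The claim holds with $\lambda:=N(1-\theta)/\deg D'$.
\end{proof}

To bound the slopes we pass to the index 1 covers, where all admissible divisors become functions.

\begin{say}[The cone of the index 1 cover]\label{cover.say}
We drop the subscript $i$ in this paragraph. Let
\[
X':=\spec_X\textstyle\bigoplus_{j=0}^{r-1}\OO_X(jL)\to X
\]
be the index 1 cover of $L$ \cite[2.52, 5.19]{KM}. It is quasi-\'etale, with a cyclic Galois group $G$ of order $r$, and there is a single point $x'$ over $x$. The pull-back $(X',\Delta')$ is klt. By \cite[Lem.~2.13]{LX}, there is a $G$-invariant Koll\'ar component $S'$ of $x'\in(X',\Delta')$ with quotient $S$, and $K_{S'}+\Delta_{S'}$ is the pull-back of $K_S+\Delta_S$. We claim that
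\begin{equation}\label{cover.eq.1}
\alpha(S',\Delta_{S'})\geq\alpha/n.
\end{equation}

Let $\delta$ be the stability threshold of $(S',\Delta_{S'})$. Then $\alpha(S',\Delta_{S'})\geq\delta/n$ by \cite[Thm.~A]{BJ}, so it is enough to check that $\delta\geq\alpha$. If $\delta<1$, then, by \cite[Thm.~1.2]{Zhu}, it is the infimum over the $G$-invariant divisors $F$ over $S'$ of $A(F)$ divided by the expected vanishing order of $-(K_{S'}+\Delta_{S'})$ along $F$. Let $B\sim_{\QQ}-(K_{S'}+\Delta_{S'})$ be effective. Its average over $G$ has the same order along $F$, and it is pulled back from $S$. Thus $\ord_F(B)\leq A(F)/\alpha$. The same bound then holds for the expected vanishing order, proving (\ref{cover.eq.1}).

Let $R$ be the associated graded ring of $\OO_{X',x'}$ for $\ord_{S'}$, and set $C:=\spec R$. This is an $n$-dimensional log Fano cone with a $G$-action, and its orbifold base is $(S',\Delta_{S'})$; see \cite[Sec.~2.4]{LX}. Set $A':=A_{X',\Delta'}(S')$. We say that $\phi\in R$ has \emph{degree at most $s$} if all of its homogeneous components have weight at most $sA'$.

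Let $(\bar C,\bar\Delta+V_\infty)$ be the projective orbifold cone, so $-(K_{\bar C}+\bar\Delta+V_\infty)\sim_{\QQ}A'V_\infty$. By \cite[Lem.~2.11]{XZ24}, an effective divisor in this class has log canonical threshold at least $\min\{1,\alpha(S',\Delta_{S'})\}$ at every point of $C$.

If $\phi\neq0$ has degree at most $s$, where $s>0$, then $\frac1s\ddiv(\phi)+A'V_\infty$ is such a divisor. At a smooth point $z$, the log canonical threshold of $\ddiv(\phi)$ is at most $n/\mult_z\phi$. Hence
\begin{equation}\label{cover.eq.2}
\mult_z\phi\leq n^2s/\alpha\quad\mbox{for every smooth point $z\in C$.}
\end{equation}

Finally, let $D\sim jL$ be an effective $\ZZ$-divisor on $X$. Its pull-back to $X'$ is the divisor of a function on which $G$ acts by $\chi^j$, where $\chi$ is a fixed generator of the character group. The initial form of this function is a homogeneous element of $R$ with the same character, and its weight is $A'\deg D$. We call it the \emph{initial form of $D$}.
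\end{say}

\begin{prop}\label{bounded.prop}
In the setting of Notation~\ref{slope.not}, the set of slopes of admissible sequences is bounded.
\end{prop}

\begin{proof}
Choose admissible sequences $D^1,\dots,D^d$, with $d$ as large as possible, such that their initial forms $f_1,\dots,f_d\in R_i$ are algebraically independent for almost all $i$. Then $1\leq d\leq n$. Fix an $s_0>\max_l\deg D^l$ and an integer $j_0\geq\max_l\{1,|j(D^l)|\}$, and set
\[
b:=n^2d(s_0+j_0)/\alpha.
\]

Let $D$ be any admissible sequence with $j:=j(D)\neq0$, and let $g\in R_i$ be the initial form of $D_i$. Set $q:=|j|$ and $t:=\lfloor q/(2\deg D)\rfloor$. It is enough to prove that $t\leq(b+1)^d$, so assume that $t\geq1$. Let $V_i\subset R_i$ be the span of the monomials
\[
f_1^{a_1}\cdots f_d^{a_d}\,g^{dj_0e},\qquad 0\leq a_l<q,\quad0\leq e<t.
\]

Such a monomial has character $\chi^u$, where $u=\sum_la_l\,j(D^l)+dj_0ej$. Two values of the first sum differ by at most $dj_0(q-1)$, so different values of $e$ give different integers $u$. These integers do not depend on $i$, hence they stay different modulo $r_i$ for almost all $i$. For fixed $e$ the monomials are linearly independent by the choice of the $f_l$. Thus
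\[
\dim V_i=tq^d\quad\mbox{for almost all $i$.}
\]

For almost all $i$ we also have $\deg D^l_i\leq s_0$ and $\deg D_i\leq2\deg D$. Then the elements of $V_i$ have degree at most $d(s_0+j_0)q$. By (\ref{cover.eq.2}), a nonzero element of $V_i$ has multiplicity at most $bq$ at any smooth point of $C_i$.

By the maximality of $d$, the closure $W_i$ of the image of $(f_1,\dots,f_d,g):C_i\to\CC^{d+1}$ has dimension $d$ for almost all $i$. The elements of $V_i$ are pulled back from $W_i$. Pick a smooth point $z\in C_i$ that maps to a smooth point $w\in W_i$. Pulling back does not decrease multiplicities, so $V_i$ injects into the space of $\lfloor bq\rfloor$-jets at $w$. Therefore
\[
tq^d\leq\binom{\lfloor bq\rfloor+d}{d}\leq(bq+1)^d\leq(b+1)^dq^d.\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem~\ref{index.thm} and Corollary~\ref{index.cor}}{\ }

\begin{say}[Proof of Theorem~\ref{index.thm}]
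We may assume that $\frac12<\alpha<1$. If the theorem fails, then there is a sequence as in Notation~\ref{slope.not}. Let $\mu_-$ be the infimum and $\mu_+$ the supremum of the slopes. They are finite by Proposition~\ref{bounded.prop}, and $\mu_-\leq0$ since $0$ is a slope.

Fix $\frac12<\theta<\alpha$. For each admissible sequence, there are numbers arbitrarily close to $\theta$ to which Lemma~\ref{reflect.lem} applies. Using sequences whose slopes tend to $\mu_-$, we get that
\begin{equation}\label{index.eq.1}
(1-\theta)\mu_+\geq1-\theta\mu_-.
\end{equation}
In particular $\mu_+\geq\frac1{1-\theta}>\frac1\theta$. So $1-\theta\mu$ is negative for slopes $\mu$ near $\mu_+$, and for these Lemma~\ref{reflect.lem} gives that
\begin{equation}\label{index.eq.2}
(1-\theta)\mu_-\leq1-\theta\mu_+.
\end{equation}
Subtracting (\ref{index.eq.2}) from (\ref{index.eq.1}) yields
\[
(1-\theta)(\mu_+-\mu_-)\geq\theta(\mu_+-\mu_-).
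\]
Since $\mu_+>\mu_-$ and $\theta>\frac12$, this is a contradiction.\qed
\end{say}

\begin{say}[Proof of Corollary~\ref{index.cor}]
Assume that $\mld(x,X,\Delta)\geq\epsilon$, where $0<\epsilon\leq1$. In the first case $(X,\Delta)$ is $\kappa\epsilon$-lc near $x$ by Proposition~\ref{center.prop}. In the second case $X$ is $\epsilon$-lc near $x$, since it is smooth away from $x$. So Theorem~\ref{index.thm} applies in both cases. If $N(K_X+\Delta)$ is Cartier, then $\mld(x,X,\Delta)$ is in the finite set $[0,n]\cap\frac1N\ZZ$.\qed
\end{say}

\subsection*{Questions and comments}{\ }

\noindent
The minimality of $E_i$ plays almost no role in (\ref{acc.pf}). The argument shows that, for $\epsilon$-lc weakly exceptional singularities of fixed dimension and with coefficients in a DCC set, \emph{all} log discrepancies that lie in a bounded interval satisfy the ACC.

This stronger statement fails for the surfaces in (\ref{half.ex}), where $\frac{2k}{2k+1}$ occurs as a log discrepancy. Thus any proof of the ACC conjecture that reaches $\alpha=\frac12$ has to distinguish the minimal log discrepancy from the other ones. Our arguments do not do this.

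For $\frac12<\alpha<1$ two points remain open. The proof of Proposition~\ref{center.prop} needs $\alpha=1$ in order to find an lc center of $(Y,\Delta_Y+E)$ over $x$.

\begin{ques}
Does Theorem~\ref{index.thm} hold for klt singularities if we assume only that $\mld(x,X,\Delta)\geq\epsilon$?
\end{ques}

\noindent
The estimate (\ref{acc.eq.1}) also needs $\alpha=1$, while the proof of Theorem~\ref{index.thm} needs the denominators of $\Delta$ to be bounded.

\begin{ques}
Fix $\alpha>\frac12$. Does Theorem~\ref{acc.thm} hold, with coefficients in a DCC set, for all klt singularities that have a Koll\'ar component whose $\alpha$-invariant is at least $\alpha$?
\end{ques}

\begin{thebibliography}{BCHM10}

\bibitem[Ale93]{Ale} V.~Alexeev, \emph{Two two-dimensional terminations}, Duke Math. J. \textbf{69} (1993), 527--545.

\bibitem[Amb06]{Amb} F.~Ambro, \emph{The set of toric minimal log discrepancies}, Cent. Eur. J. Math. \textbf{4} (2006), 358--370.

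\bibitem[BCHM10]{BCHM} C.~Birkar, P.~Cascini, C.~D. Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[Bir19]{Bir} C.~Birkar, \emph{Anti-pluricanonical systems on Fano varieties}, Ann. of Math. \textbf{190} (2019), 345--463.

\bibitem[BJ20]{BJ} H.~Blum and M.~Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020), 107062.

\bibitem[Bor97]{Bor} A.~Borisov, \emph{Minimal discrepancies of toric singularities}, Manuscripta Math. \textbf{92} (1997), 33--45.

\bibitem[HL20]{HL} J.~Han and Y.~Luo, \emph{On boundedness of divisors computing minimal log discrepancies for surfaces}, arXiv:2005.09626.

\bibitem[HLL22]{HLL} J.~Han, J.~Liu and Y.~Luo, \emph{ACC for minimal log discrepancies of terminal threefolds}, arXiv:2202.05287.

\bibitem[HLS19]{HLS} J.~Han, J.~Liu and V.~V. Shokurov, \emph{ACC for minimal log discrepancies of exceptional singularities}, arXiv:1903.04338.

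\bibitem[HMX14]{HMX} C.~D. Hacon, J.~McKernan and C.~Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. \textbf{180} (2014), 523--571.

\bibitem[KK22]{KK} J.~Koll\'ar and S.~J Kov\'acs, \emph{Du~Bois property of log centers}, arXiv preprint, 2022.

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math., vol.~134, Cambridge Univ. Press, 1998.

\bibitem[Kol13]{Kol13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, with the collaboration of S.~Kov\'acs, Cambridge Tracts in Math., vol.~200, Cambridge Univ. Press, 2013.

\bibitem[Kol14]{Kol14} J.~Koll\'ar, \emph{Semi-normal log centres and deformations of pairs}, Proc. Edinb. Math. Soc. \textbf{57} (2014), 191--199.

\bibitem[Kud01]{Kud} S.~A. Kudryavtsev, \emph{Pure log terminal blow-ups}, Math. Notes \textbf{69} (2001), 814--819.

\bibitem[Lan26]{Landi} A.~Landi, \emph{Minimal log discrepancies are lower semicontinuous and bounded}, arXiv:2611.30971.

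\bibitem[LX20]{LX} C.~Li and C.~Xu, \emph{Stability of valuations and Koll\'ar components}, J. Eur. Math. Soc. \textbf{22} (2020), 2573--2627.

\bibitem[Mor18]{Mor18} J.~Moraga, \emph{On minimal log discrepancies and Koll\'ar components}, arXiv:1810.10137.

\bibitem[Mor21]{Mor21} J.~Moraga, \emph{Minimal log discrepancies of regularity one}, arXiv:2108.03677.

\bibitem[NS26]{NS} Y.~Nakamura and K.~Shibata, \emph{A non-klt counterexample to Shokurov's index conjecture}, arXiv:2608.28038.

\bibitem[Ope26]{OAI} OpenAI, \emph{Uniform Cartier sections for Fano type contractions}, preprint, September 25, 2026, \url{https://github.com/openai/math}.

\bibitem[Pro00]{Pro} Yu.~G. Prokhorov, \emph{Blow-ups of canonical singularities}, Algebra (Moscow, 1998), de Gruyter, 2000, 301--317.

\bibitem[Sho88]{Sho88} V.~V. Shokurov, \emph{Problems about Fano varieties}, Birational geometry of algebraic varieties: open problems (Katata, 1988), 30--32.

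\bibitem[Sho04]{Sho04} V.~V. Shokurov, \emph{Letters of a bi-rationalist V: Mld's and termination of log flips}, Proc. Steklov Inst. Math. \textbf{246} (2004), 315--336.

\bibitem[Xu14]{Xu} C.~Xu, \emph{Finiteness of algebraic fundamental groups}, Compos. Math. \textbf{150} (2014), 409--414.

\bibitem[XZ21]{XZ21} C.~Xu and Z.~Zhuang, \emph{Uniqueness of the minimizer of the normalized volume function}, Camb. J. Math. \textbf{9} (2021), 149--176.

\bibitem[XZ24]{XZ24} C.~Xu and Z.~Zhuang, \emph{Boundedness of log Fano cone singularities and discreteness of local volumes}, arXiv:2404.17134.

\bibitem[Zhu21]{Zhu} Z.~Zhuang, \emph{Equivariant K-stability and optimal destabilization}, Invent. Math. \textbf{226} (2021), 195--223.

\end{thebibliography}

\end{document}
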